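\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ms}{\mathbb M_0^{\operatorname{sym}}}
\newcommand{\Bb}{\bar{\boldsymbol B}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ee}{\mathfrak e}
\newcommand{\one}{\mathds 1}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Id}{\operatorname{Id}}
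\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Pot}{\operatorname{Pot}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\title[Effective viscosity with close particles]{Effective viscosity of suspensions with close particles:\\The optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stationary and ergodic suspension of rigid spheres in a steady Stokes flow, and let $\rho$ be the gap between neighboring spheres. We prove homogenization if $\E[\rho^{-1}]<\infty$ in dimension~$3$ and if $\E[\rho^{-3/2}]<\infty$ in dimension~$2$, and we show that both conditions are optimal. In dimensions $d\ge6$ no condition is needed. We also construct a three-dimensional suspension with finite effective viscosity for which the flow has no limit. The main ingredient is a divergence-free localization of correctors along a well-chosen sequence of scales.
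\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}
We study the Stokes flow around small random rigid spheres that may come arbitrarily close to one another. Squeezing the fluid out of a gap of width $\rho$ dissipates an energy of order $\rho^{-1}$ in dimension~$3$, so narrow gaps act as stiff bonds. The question is how frequent such bonds may be before the suspension stops behaving like a fluid with an effective viscosity.

\medskip\noindent
Duerinckx and Gloria~\cite{DG21} defined the effective viscosity through a corrector problem and proved homogenization for uniformly separated particles. Building on Jikov's scalar theory~\cite[Chapters~3 and~8]{JKO}, Duerinckx~\cite{D22} replaced separation by moment bounds. In dimension~$3$ he constructed the corrector velocity if $\E[\rho^{-1}]<\infty$, and proved homogenization if $\E[\rho^{-3/2}]<\infty$. For $d\ge4$ his homogenization theorem requires $\E[\rho^{1-d/2}]<\infty$ (slightly more if $d=6$). These conditions for homogenization were expected in~\cite{D22} to be optimal. Another approach~\cite{DG23} allows contacts, but requires clusters of close particles to be small. For the scalar problem, G\'erard-Varet and Girodroux-Lavigne~\cite{GG} gave a network criterion, and asked whether their condition for the effective coefficient to be finite already implies homogenization.

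\medskip\noindent
We address two questions for spherical particles.
\begin{itemize}
\item \emph{Which moment condition implies homogenization?} We lower the exponents of~\cite{D22} in every dimension $d\ge3$, and we also treat $d=2$. The answer is optimal except possibly for $d=4,5$.
\item \emph{Is it enough that the effective viscosity be finite?} It is not. In dimension~$3$ there is a counterexample that misses our moment condition only by a logarithm.
\end{itemize}

\noindent
The difficulty is to cut off a corrector without creating a large strain on the stiff bonds. It is known that one gains a dimension in the Sobolev embedding by letting cut-off functions vary only on well-chosen spheres; see Briane and Casado-D\'iaz~\cite{BC}, Bella and Sch\"affner~\cite{BS}, and Ruf and Sch\"affner~\cite{RS}. We use this idea, but it meets two obstacles. In dimension~$3$, a first moment bound calls for the embedding $H^1(\mathbb S^2)\subset\Ld^\infty$, which is false. Moreover, restoring incompressibility by a singular integral would destroy any $\Ld^\infty$ bound. We overcome the first obstacle by stationarity: the embedding fails by a logarithm, whereas the energies responsible for this failure are essentially summable over dyadic scales. We avoid the second by cutting off each Littlewood--Paley block of a vector potential at its own scale.

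The cut-off of vector potentials inside a single gap is taken from~\cite{GH,D22}, and the view of gaps as bonds is that of the network approximation~\cite{BBP}. The counterexample is inspired by pantographic structures, which are known to produce second-gradient energies~\cite{ASI,AS}.

\subsection{Main results}
Let $d\ge2$, and let $\{x_n\}_n$ be a point process on $\R^d$ that is stationary under a measurable ergodic action of $\R^d$ on a probability space $(\Omega,\mathbb P)$, as in~\cite{DG21}. We only assume that $|x_n-x_m|\ge2$ for $n\ne m$. Set $I_n:=B_1(x_n)$, $\Ic:=\bigcup_nI_n$, $\lambda:=\E[\one_\Ic]$, and
\[\rho_n:=\min\Big\{\tfrac12,\inf_{m\ne n}\dist(I_n,I_m)\Big\},\qquad
\mu(\rho):=\left\{\begin{array}{ll}\rho^{-(5-d)/2},&d\le4,\\|\!\log\rho|,&d=5,\\1,&d\ge6.\end{array}\right.\]
We write $\mu_n:=\mu(\rho_n)$ and $\bmu:=1+\sum_n\mu_n\one_{I_n}$. A field $v\in H^1_\loc(\R^d)^d$ is called \emph{admissible} if $\Div v=0$ in $\R^d$ and $\D(v)=0$ in $\Ic$.

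\medskip\noindent
Given a bounded Lipschitz domain $U$, let $\Ic_\e(U)$ be the union of the balls $\e I_n$ whose closure lies in $U$, and set
\[\mathcal A_\e:=\{v\in H^1_0(U)^d:\Div v=0\text{ in }U,\ \D(v)=0\text{ in }\Ic_\e(U)\}.\]
For $f\in\Ld^2(U)^d$, the velocity of the suspension is the unique $u_\e\in\mathcal A_\e$ such that
\begin{equation}\label{eq:Stokes}
2\int_U\D(v):\D(u_\e)=\int_{U\setminus\Ic_\e(U)}f\cdot v\qquad\text{for all }v\in\mathcal A_\e.
\end{equation}
If particles do not touch, this is the weak form of the system considered in~\cite{DG21}: there holds $-\triangle u_\e+\nabla P_\e=f$ in the fluid, and the stress $\sigma_\e=2\D(u_\e)-P_\e\Id$ exerts no force and no torque on any particle. In that case we extend $P_\e$ inside each particle by its average over the boundary of that particle.

\medskip\noindent
For a symmetric trace-free matrix $E\in\Ms$, the corrector problem reads
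\begin{multline}\label{eq:B}
E:\Bb E:=\inf\Big\{\E\big[|E+\D(\psi)|^2\big]~:~\nabla\psi\text{ stationary and square-integrable},\\
\E[\nabla\psi]=0,\ Ex+\psi\text{ admissible}\Big\}.
\end{multline}
We say that the effective viscosity is \emph{finite} if this is finite for all $E$. It then defines a symmetric map $\Bb\ge\Id$ on $\Ms$, and we denote by $\psi_E$ the minimizer with $\int_{B_1}\psi_E=0$; see Proposition~\ref{prop:cor}. We fix an orthonormal basis $\Ec$ of $\Ms$.

\begin{theor}\label{th:main}
Assume that
\begin{equation}\label{eq:M}
\E[\bmu^p]<\infty,\qquad p:=\max\{1,\tfrac{d-1}2\}.
\end{equation}
In other words, assume that $\E[\sum_n\one_{I_n}G(\rho_n)]<\infty$, where
\[\begin{array}{c|c|c|c|c|c}
d&2&3&4&5&\ge6\\\hline
G(\rho)&\rho^{-3/2}&\rho^{-1}&\rho^{-3/4}&|\!\log\rho|^2&1
\end{array}\]
Then the effective viscosity is finite, and the following hold almost surely as $\e\downarrow0$, for every bounded Lipschitz domain $U$ and every $f\in\Ld^2(U)^d$.
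\begin{enumerate}[(i)]
\item \emph{Homogenization:} $u_\e\cvf\bar u$ weakly in $H^1_0(U)^d$, where $(\bar u,\bar P)\in H^1_0(U)^d\times\Ld^2(U)$ solves
\begin{equation}\label{eq:hom}
-\Div2\Bb\D(\bar u)+\nabla\bar P=(1-\lambda)f,\qquad\Div\bar u=0,\qquad\text{in }U.
\end{equation}
\item \emph{Corrector result:} for all divergence-free $\bar v\in C^\infty_c(U)^d$,
\[\limsup_{\e\downarrow0}\Big\|u_\e-\bar v-\e\sum_{E\in\Ec}\psi_E(\tfrac\cdot\e)\nabla_E\bar v\Big\|_{H^1(U)}\lesssim\|\bar u-\bar v\|_{H^1(U)}.\]
If $\bar u\in W^{2,s}(U)^d$ for some $s>d$, this also holds for $\bar v=\bar u$.
\item \emph{Pressure:} if particles do not touch, which is automatic for $d\le5$, then $\nabla P_\e\to\nabla\bar P$ in the sense of distributions in $U$.
\end{enumerate}
\end{theor}

\noindent
Note that $\bar u\ne0$ unless $f$ is a gradient. Part~(i) of the next result thus shows that~\eqref{eq:M} cannot be replaced by any weaker moment condition if $d=2,3$. Part~(ii) shows that it cannot be replaced by the finiteness of $\Bb$.

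\begin{theor}\label{th:counter}
Let $U=(0,1)^d$.
\begin{enumerate}[(i)]
\item Let $2\le d\le5$ and let $\Phi:\R_+\to\R_+$ be measurable with $\Phi(t)/t\to0$ as $t\uparrow\infty$. There are a stationary ergodic suspension without contacts and a sequence $\e_k\downarrow0$ such that $\E[\sum_n\one_{I_n}\Phi(\mu_n)]<\infty$ and, almost surely, $u_{\e_k}\to0$ in $H^1_0(U)^d$ for every $f$.
\item Let $d=3$ and let $f\in\Ld^2(U)^3$ not be a gradient. There is a stationary ergodic suspension without contacts, with \emph{finite} effective viscosity, and with
\[\E\Big[\sum_n\one_{I_n}\,\rho_n^{-1}|\!\log\rho_n|^{-6}\Big]<\infty,\]
such that almost surely
\[0=\liminf_{\e\downarrow0}\|u_\e\|_{\Ld^2(U)}<\limsup_{\e\downarrow0}\|u_\e\|_{\Ld^2(U)}.\]
\end{enumerate}
\end{theor}

\begin{rem}[Scope]
For $d=4,5$, the best exponent $p$ in~\eqref{eq:M} lies between $1$ and $\frac{d-1}2$, and we do not determine it. Our convergence of the pressure is weaker than the ones obtained in~\cite{DG21,D22} under stronger assumptions, and we claim no corrector result for the pressure. As in~\cite{DG21} we work with spheres, while~\cite{D22} allows more general shapes. Nothing is assumed on the distance of particles to $\partial U$. Since all test functions below have compact support, Theorem~\ref{th:main} is unchanged if particles at distance $o(1)$ from $\partial U$ are removed, as is done in~\cite{DG21}.
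\end{rem}

\subsection*{Notation}
\begin{itemize}
\item We set $(\nabla u)_{ij}=\nabla_ju_i$, $\D(u)=\frac12(\nabla u+\nabla u^T)$, $\nabla_Eu=E:\nabla u$, and $(\Div A)_i=\sum_j\nabla_jA_{ij}$. A \emph{potential} of $v$ is a skew-symmetric field $A$ with $\Div A=v$; then $\Div v=0$. Rigid motions are the solutions of $\D(v)=0$.
\item $B_r(x)$ is the Euclidean ball, $Q_r(x):=x+(-r,r)^d$, and $B_r,Q_r$ are centered at $0$.
\item In deterministic lemmas, constants in $\lesssim$ and $\approx$ depend only on $d$. Elsewhere they may also depend on the law of the suspension and on the data, but never on scales or on the parameter $\tau$ of Section~\ref{sec:loc}.
\end{itemize}

\section{Construction of correctors}\label{sec:cor}
We first show how to make a divergence-free field rigid on the particles. Fix $\kappa:=\frac1{20}$ and $\delta:=\frac14\kappa^2$. Write $m\sim n$ if $m\ne n$ and $\rho_{nm}:=\dist(I_n,I_m)<\delta$, and write $m\simeq n$ if $m\sim n$ or $m=n$. For $m\sim n$, we call $y_{nm}:=\frac12(x_n+x_m)$ a \emph{neck}, and we set $\nu_{nm}:=(x_m-x_n)/|x_m-x_n|$. By the hardcore condition and the parallelogram law, distinct necks are at distance at least $1$, and $|y_{nm}-x_l|\ge\frac32$ for $l\ne n,m$. Let $\beta_{nm}:=\beta(\cdot-y_{nm})$, where $\beta\in C^\infty_c(B_{2\kappa})$ equals $1$ on $B_\kappa$.

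Near $I_n$ we use coordinates $x=x_n+(1+t)\xi$ with $\xi\in\mathbb S^{d-1}$. As $\xi\cdot\nu_{nm}=1-\frac12|\xi-\nu_{nm}|^2$, such a point lies in the open Voronoi cell of $x_n$ whenever
\begin{equation}\label{eq:Vor}
0\le2t<\delta\qquad\text{and}\qquad2t<\rho_{nm}+|\xi-\nu_{nm}|^2\quad\text{for all }m\sim n.
\end{equation}
We also recall that a divergence-free field $v$ of class $C^l$ on a ball centered at $0$ has the potential
\begin{equation}\label{eq:pot}
x\mapsto\int_0^1s^{d-2}\big(v(sx)\otimes x-x\otimes v(sx)\big)\,ds,
\end{equation}
which vanishes at the center and is controlled in $C^l$ by $v$.

\begin{lem}\label{lem:rough}
Let $d\ge3$. Let $g\in H^1(I_n)^d$ be divergence-free and vanish on $I_n\cap B_\kappa(y_{nm})$ for all $m\sim n$. Then $g$ has a divergence-free extension $\Ext_ng\in H^1_0(B_2(x_n))^d$ that vanishes on the other particles, with $\|\nabla\Ext_ng\|_{\Ld^2}\lesssim\|g\|_{H^1(I_n)}$.
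\end{lem}

\begin{proof}
Extend $g$ by the reflection $t\mapsto-t$, and multiply by a cut-off in $t$ that vanishes for $t\ge\frac\delta2$. Outside $I_n$, the result vanishes off the perforated shell
\[\{0<t<\tfrac\delta2,\ |\xi-\nu_{nm}|>\tfrac\kappa2\text{ for all }m\sim n\},\]
and its divergence has zero mean on this shell. The shell meets no particle by~\eqref{eq:Vor}. It is connected since $d\ge3$, and uniformly Lipschitz since its holes have a fixed size and are well separated. Bogovskii's theorem~\cite[Theorem~III.3.1]{Galdi} provides a field in $H^1_0$ of the shell with the same divergence, whose gradient is bounded in $\Ld^2$ by that divergence. We subtract it.
\end{proof}

\noindent
For $d\ge3$, the next lemma is a variant of~\cite[Proposition~3.1]{D22}. For $d=2$ the fluid cannot go around a neck, and forcing it through costs $\rho^{-5/2}$. The point is that this larger weight only multiplies second derivatives of the velocity.

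\begin{lem}\label{lem:smooth}
Assume $\mu_n<\infty$ for all $n$. For each $n$, let $v_n\in C^2(\overline{B_2(x_n)})^d$ be divergence-free, and set
\begin{align*}
N_n&:=\max_{m\simeq n}\|\!\D(v_m)\|_{C^1(B_2(x_m))},\\
N_n'&:=\max_{m\simeq n}\Big(\|\nabla\!\D(v_m)\|_{\Ld^\infty(B_2(x_m))}+|\!\D(v_m)(x_m)-\D(v_n)(x_n)|\Big).
\end{align*}
There are divergence-free fields $\zeta_n\in H^1_0(B_2(x_n))^d$, depending linearly on $(v_m)_{m\simeq n}$, such that $v_n-\sum_m\zeta_m$ is a rigid motion on $I_n$ for all $n$, and
\begin{equation}\label{eq:smooth}
\|\nabla\zeta_n\|_{\Ld^2}^2\lesssim\mu_nN_n^2+\one_{d=2}\,\mu_n^{5/3}(N_n')^2.
\end{equation}
\end{lem}

\begin{proof}
Subtracting a rigid motion, we may assume $v_n(x_n)=0$ and $\nabla v_n(x_n)=\D(v_n)(x_n)$. As $|\nabla^2v_n|\lesssim|\nabla\!\D(v_n)|$ pointwise, we then have $\|v_m\|_{C^2}\lesssim N_n$ for $m\simeq n$.

\step1 Cut-off functions.\\
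Set $H_n(\xi):=c\prod_{m\sim n}(\rho_{nm}+|\xi-\nu_{nm}|^2)$. There are boundedly many factors, and at most one is small at any given $\xi$. For $c=c(d)$ small enough, the layer $\Lc_n:=\{0<t<H_n(\xi)\}$ therefore satisfies~\eqref{eq:Vor}. On $\Lc_n\cap B_{2\kappa}(y_{nm})$ we have $H_n\approx\rho_{nm}+|\xi-\nu_{nm}|^2\gtrsim|x-y_{nm}|^2$, and on the rest of $\Lc_n$ we have $H_n\approx1$. Hence
\[\int_{\Lc_n}H_n^{-3}\lesssim\int_0^1\frac{s^{d-2}\,ds}{(\rho_n+s^2)^2}\lesssim\mu_n,\qquad\text{and}\qquad\int_{\Lc_n}H_n^{-4}\lesssim\mu_n^{5/3}\quad\text{if }d=2.\]
Let $\theta_n:=\vartheta(t/H_n(\xi))$, where $\vartheta$ is smooth, equals $1$ on $(-\infty,0]$, and vanishes on $[1,\infty)$. Then $\theta_n=1$ on $I_n$, $\theta_n=0$ off $\overline{I_n\cup\Lc_n}$, and $|\nabla^i\theta_n|\lesssim H_n^{-i}$ for $i=1,2$. For a $C^2$ field $\Psi$, we have $|\Psi|\lesssim\max_{m\sim n}|\Psi(y_{nm})|+H_n^{1/2}\|\Psi\|_{C^1}$ on $\Lc_n$, so that
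\begin{equation}\label{eq:cut}
\|\nabla^2(\theta_n\Psi)\|_{\Ld^2}^2\lesssim\mu_n\|\Psi\|_{C^2(B_2(x_n))}^2+\max_{m\sim n}|\Psi(y_{nm})|^2\int_{\Lc_n}H_n^{-4}.
\end{equation}
The last term is absent if $\Psi$ vanishes at the necks. If $d\ge6$ and $\rho_{nm}=0$, these computations are made away from the contact point, which is removable for $H^1$.

\step2 The case $d\ge3$.\\
Let $\Psi_{nm}$ be the potential~\eqref{eq:pot} of $v_n$ on $B_{2\kappa}(y_{nm})$, and set $\Psi:=\sum_{m\sim n}\beta_{nm}\Psi_{nm}$. Then $\Psi$ vanishes at the necks, and $v_n-\Div\Psi$ vanishes on each $B_\kappa(y_{nm})$. The field
\[\zeta_n:=\Div(\theta_n\Psi)+\Ext_n(v_n-\Div\Psi)\]
equals $v_n$ on $I_n$, vanishes on the other particles, and satisfies~\eqref{eq:smooth} by~\eqref{eq:cut}.

\step3 The case $d=2$.\\
Let $\Psi_n$ be the potential~\eqref{eq:pot} of $v_n$ on $B_2(x_n)$. Up to an error $O(\|\nabla\!\D(v_n)\|_{\Ld^\infty})$, it is a quadratic form in $x-x_n$ that depends linearly on $\D(v_n)(x_n)$. Quadratic forms are even and $y_{nm}-x_n=-(y_{nm}-x_m)$, hence $|\Psi_n(y_{nm})-\Psi_m(y_{nm})|\lesssim N_n'$. Define
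\[\Xi_n:=\tfrac12\sum_{m\sim n}\big(\Psi_n(y_{nm})+\Psi_m(y_{nm})\big)\beta_{nm},\qquad\zeta_n:=\Div\big(\theta_n(\Psi_n-\Xi_n)+\tfrac12\Xi_n\big).\]
On $I_n$ we have $\frac12\sum_m\Xi_m=\Xi_n$, and thus $\sum_m\zeta_m=v_n$. As $|(\Psi_n-\Xi_n)(y_{nm})|\lesssim N_n'$, the bound~\eqref{eq:smooth} follows from~\eqref{eq:cut}.
\end{proof}

\noindent
If we choose the solution of minimal norm in Bogovskii's theorem, these constructions are linear, measurable, and commute with translations.

\medskip\noindent
Let $\Pot\subset\Ld^2(\Omega)^{d\times d}$ be the closed space of stationary gradients with zero expectation. We use the following standard facts~\cite[Chapter~7]{JKO}. Elements of $\Pot^\perp$ have divergence-free realizations. If $\nabla\psi\in\Pot$, then $2\E[|\!\D(\psi)|^2]=\E[|\nabla\psi|^2+(\Div\psi)^2]$. If in addition $\int_{B_1}\psi=0$, then almost surely $\e\psi(\frac\cdot\e)\to0$ in $\Ld^r_\loc$ for all $r<\frac{2d}{d-2}$. We further define the closed space
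\[\Kc:=\{M\in\Ld^2(\Omega)^{d\times d}:\operatorname{tr}M=0,\ (M+M^T)\one_{0\in\Ic}=0\}.\]

\begin{prop}\label{prop:cor}
If the effective viscosity is finite, then~\eqref{eq:B} has a unique minimizer $\nabla\psi_E$, which is linear in $E$. The field $J_E:=E+\D(\psi_E)$ is orthogonal to $\Pot\cap\Kc$, and $E':\Bb E=\E[J_{E'}:J_E]$ defines a symmetric map $\Bb\ge\Id$. The effective viscosity is finite if $\E[\bmu]<\infty$.
\end{prop}

\begin{proof}
The constraint in~\eqref{eq:B} reads $\nabla\psi\in\Pot$ and $E+\nabla\psi\in\Kc$. It defines a closed affine space, on which the functional equals $|E|^2+\frac12\E[|\nabla\psi|^2]$. The first claims follow by orthogonal projection. Next, let $\zeta_n^E$ be given by Lemma~\ref{lem:smooth} for $v_n=E(x-x_n)$, so that $N_n'=0$, and set
\begin{equation}\label{eq:psi0}
\psi_E^\circ:=-\sum_n\zeta_n^E.
\end{equation}
This field is stationary, $Ex+\psi_E^\circ$ is admissible, and $\E[|\psi_E^\circ|^2+|\nabla\psi_E^\circ|^2]\lesssim|E|^2\E[\bmu]$. It is therefore a competitor in~\eqref{eq:B}.
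\end{proof}

\section{Localization of correctors}\label{sec:loc}
The following proposition is the core of the paper. We shall apply it to $\psi_E-\psi_E^\circ$.

\begin{prop}\label{prop:loc}
Assume~\eqref{eq:M}. Let $\phi$ be an admissible random field with $\nabla\phi\in\Pot$, and set
\[\ee_R(x):=\min\Big\{\fint_{Q_R(x)}|\nabla w-\nabla\phi|^2~:~w\text{ admissible},\ w=0\text{ outside }Q_R(x)\Big\}.\]
Then $\liminf_{R\uparrow\infty}\E[\ee_R]=0$.
\end{prop}

\noindent
The field $\ee_R$ is stationary. It is measurable, being the increasing limit of the minima in which the rigidity constraint is replaced by a penalization.

Define $q\in(2,\infty]$ by $\frac1p+\frac2q=1$. Thus $q=\infty$ for $d\le3$, and $q=\frac{2(d-1)}{d-3}$ for $d\ge4$. We start with the substitute for the critical Sobolev embedding on spheres.

\begin{lem}\label{lem:radii}
Let $(a_j)_{j\ge0}$ be nonnegative stationary fields with $\sum_j\E[a_j^2]<\infty$. Set
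\[Z_j(r):=\big\{z\in2^j\Z^d:\big||z|_\infty-r\big|\le10\cdot2^j\big\},\qquad
X_k(r):=\sum_{j=0}^k2^{-(k-j)\frac{d-1}2}\|a_j\|_{\ell^q(Z_j(r))}.\]
Then $\liminf_{k\uparrow\infty}\E\fint_{2^{k-1}}^{2^k}\min\{X_k(r),1\}\,dr=0$.
\end{lem}

\begin{proof}
Write $\E_k$ for $\E\fint_{2^{k-1}}^{2^k}dr$, and set $b_{jk}:=2^{-(k-j)(d-1)/2}a_j$. A point $z$ belongs to $Z_j(r)$ for a set of radii of length $O(2^j)$, and only $O(2^{(k-j)d})$ points are concerned. By stationarity, for all $F\ge0$,
\begin{equation}\label{eq:count}
\E_k\sum_{z\in Z_j(r)}F(b_{jk}(z))\lesssim2^{(k-j)(d-1)}\,\E[F(b_{jk})].
\end{equation}
For $k\ge2$ we distinguish three ranges of values of $b_{jk}$.

\smallskip\noindent
\emph{Large values.} By~\eqref{eq:count}, the $\E_k$-probability that $b_{jk}(z)>1$ for some $j\le k$ and $z\in Z_j(r)$ is at most of order
\[\sum_{j\le k}2^{(k-j)(d-1)}\,\mathbb P\big[a_j^2>2^{(k-j)(d-1)}\big].\]
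The sum of this quantity over $k$ is $\lesssim\sum_j\E[a_j^2]$, so it tends to $0$.

\smallskip\noindent
\emph{Small values.} As $1-\frac2q=\frac1p\ge\frac2d$, we have $\|b_{jk}\one_{b_{jk}\le k^{-d}}\|_{\ell^q}\le k^{-2}(1+\|b_{jk}\|_{\ell^2}^2)$. By~\eqref{eq:count}, the contribution of these values to $\E_kX_k$ is $O(k^{-1})$.

\smallskip\noindent
\emph{Intermediate values.} We bound $\ell^q$ by $\ell^2$. By the Cauchy--Schwarz inequality in $j$ and~\eqref{eq:count}, their contribution to $\E_kX_k$ is $\lesssim(kM_k)^{1/2}$, where
\[M_k:=\sum_{j\le k}\E\big[a_j^2\,\one_{k^{-d}<b_{jk}\le1}\big].\]
Fix $j$ and the value of $a_j$, and let $k_0$ be the least $k\ge\max\{j,2\}$ with $k^{-d}<b_{jk}\le1$, if there is one. Any other such $k$ satisfies $k^{-d}<2^{-(k-k_0)/2}$, whence $k-k_0\lesssim\log k_0$. The sum of $1/\log k$ over these $k$ is thus $O(1)$. We deduce
\[\sum_{k\ge2}\frac{M_k}{\log k}\lesssim\sum_j\E[a_j^2]<\infty.\]
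Since $\sum_k\frac1{k\log k}=\infty$, this implies $\liminf_kkM_k=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
We split the proof into five steps.

\step1 Dyadic potentials.\\
Choose a radial $\chi\in C^\infty_c(B_1)$ with $\int\chi=1$ and $\int|x|^2\chi=0$, and set $\chi_j:=2^{-jd}\chi(2^{-j}\cdot)$. By Newton's theorem there are radial kernels $\Gamma_j$, supported in $B_{2^j}$, such that
\[\triangle\Gamma_0=\delta_0-\chi_0,\qquad\triangle\Gamma_j=\chi_{j-1}-\chi_j\quad(j\ge1).\]
For $j\ge1$ we have $\hat\Gamma_j(\xi)=4^{j-1}\hat\Gamma_1(2^{j-1}\xi)$. The function $\hat\Gamma_1$ is of Schwartz class, and it vanishes at $0$ because $2d\int\Gamma_1=\int|x|^2\triangle\Gamma_1=0$. Define the skew-symmetric stationary fields
\[A_j:=\Gamma_j*(\nabla\phi-\nabla\phi^T).\]
As $\Div\phi=0$, we have $\Div A_j=(\triangle\Gamma_j)*\phi$. Hence, for all $K\ge1$,
\begin{equation}\label{eq:LP}
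\Div A_0=\phi-\chi_0*\phi,\qquad\sum_{j=0}^K\Div A_j=\phi-\chi_K*\phi.
\end{equation}
Set $a_0(z):=\|\nabla\phi\|_{\Ld^2(Q_{10}(z))}$ and, for $j\ge1$,
\[a_j(z):=\sum_{i=0}^32^{j(i-2)}\|\nabla^iA_j\|_{\Ld^\infty(Q_{10\cdot2^j}(z))}.\]
Let $\mathfrak m$ be the spectral measure of $\nabla\phi$, which has mass $\E[|\nabla\phi|^2]$. The Sobolev embedding at scale $2^j$ and stationarity give
\[\sum_{j\ge1}\E[a_j^2]\lesssim\sum_{i=0}^{d+3}\int\sum_{j\ge1}|2^j\xi|^{2i}|\hat\Gamma_1(2^{j-1}\xi)|^2\,\mathfrak m(d\xi)\lesssim\E[|\nabla\phi|^2].\]
By Lemma~\ref{lem:radii}, there is a deterministic sequence of scales $R=2^k\uparrow\infty$ along which $\fint_{R/2}^R\min\{X_k,1\}\to0$ almost surely. We show that $\ee_R(0)\to0$ almost surely along this sequence. This suffices, since $\ee_R(0)\le\fint_{Q_R}|\nabla\phi|^2$ is uniformly integrable.

\step2 Choice of the cut-off.\\
Fix a typical realization and a power of two $\tau\le\frac18$, and define $K$ by $2^K=\frac1{16}\tau R$. By the ergodic theorem, $\nabla\phi(R\cdot)\cvf0$ in $\Ld^2_\loc$, and thus
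\[\bar a:=\sup_{Q_{2R}}\big(|\nabla\chi_K*\phi|+R\,|\nabla^2\chi_K*\phi|\big)\to0.\]
Let $\Gc$ be the set of radii $r\in[(1-2\tau)R,(1-\tau)R]$ with $X_k(r)\le\tau^2$. If $d=2$, we also require that
\begin{equation}\label{eq:2D}
\mu_n\le R^{5/4}\big(1+\big||x_n|_\infty-r\big|\big)\qquad\text{for all }x_n\in Q_R.
\end{equation}
This removes a set of length at most $2R^{-5/4}\sum_{x_n\in Q_R}\mu_n=O(R^{3/4})$. Hence $|\Gc|\ge\frac12\tau R$ for large $R$. The function
\[\eta(x):=|\Gc|^{-1}\,\big|\Gc\cap(|x|_\infty,\infty)\big|\]
equals $1$ on $Q_{(1-2\tau)R}$ and vanishes outside $Q_{(1-\tau)R}$. Let $o_j(x)$ be its oscillation on $Q_{8\cdot2^j}(x)$. Then
\begin{equation}\label{eq:osc}
o_j(x)\lesssim\frac{2^j}{\tau R}\,\one_{\dist(|x|_\infty,\Gc)\le8\cdot2^j}.
\end{equation}
Let $[x]_j$ be a point of $2^j\Z^d$ closest to $x$, and set
\[F_j(x):=o_j(x)\,a_j([x]_j),\qquad F:=\sum_{j=0}^KF_j,\qquad F':=\sum_{j=0}^K2^{-j}F_j.\]
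Given $t\le R$, choose $r\in\Gc$ with $|t-r|\le\dist(t,\Gc)+1$. If $|x|_\infty=t$ and $o_j(x)\ne0$, then $[x]_j\in Z_j(r)$. A cube of side $2^j$ meets $\partial Q_t$ in an area $O(2^{j(d-1)})$, and $1+\frac{d-1}q\ge\frac{d-1}2$. Therefore
\[R^{-\frac{d-1}q}\|F\|_{\Ld^q(\partial Q_t)}\lesssim\frac1\tau\sum_{j=0}^K2^{-(k-j)(1+\frac{d-1}q)}\|a_j\|_{\ell^q(Z_j(r))}\le\frac{X_k(r)}\tau\le\tau.\]
As this holds for every $t\le R$, we get $R^{-d/q}\|F\|_{\Ld^q(Q_R)}\lesssim\tau$. By H\"older's inequality, \eqref{eq:M}, and the ergodic theorem,
\begin{equation}\label{eq:F}
\limsup_{R\uparrow\infty}\fint_{Q_R}\bmu\,(F+\bar a)^2\lesssim\tau^2.
\end{equation}

\step3 A divergence-free substitute for $\eta\phi$.\\
Set $\eta_j:=\chi_j*\eta$ for $j\ge1$, and
\[\eta_0:=\chi_0*\eta+\sum_{\text{necks }y_{nm}}\beta_{nm}\big(\chi_0*\eta(y_{nm})-\chi_0*\eta\big),\]
so that $\eta_0$ is constant on each $B_\kappa(y_{nm})$. The field
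\[w:=\Div\sum_{j=0}^K\eta_jA_j\]
is divergence-free and is supported in $Q_{(1-\tau/2)R}$ for large $R$. Fix $x\in Q_R$ and let $c:=\eta(x)$. On $Q_6(x)$ we have $|\nabla^i(\eta_j-c)|\lesssim2^{-ij}o_j(x)$ for $i\le3$ and $j\ge0$. By~\eqref{eq:LP},
\[w-c\phi=\Div\big((\eta_0-c)A_0\big)+S_c,\qquad S_c:=\sum_{j=1}^K\Div\big((\eta_j-c)A_j\big)-c\,\chi_K*\phi.\]
The Leibniz rule yields
\begin{equation}\label{eq:S}
|\nabla S_c|\lesssim F(x)+\bar a,\qquad|\nabla^2S_c|\lesssim F'(x)+R^{-1}\bar a,\qquad\text{on }Q_6(x).
\end{equation}
As $(1+|\xi|^2)\hat\Gamma_0$ is bounded, we also have $\|A_0\|_{H^2(Q_6(x))}\lesssim a_0([x]_0)$. It follows that $\|\nabla w-\eta\nabla\phi\|_{\Ld^2(Q_6(x))}\lesssim F(x)+\bar a$. Integrating over $x$, we obtain
\begin{equation}\label{eq:w}
\int_{Q_R}|\nabla w-\eta\nabla\phi|^2\lesssim\int_{Q_R}(F+\bar a)^2.
\end{equation}

\step4 Restoring rigidity.\\
Let $r_n$ be the rigid motion that coincides with $\phi$ on $I_n$, and let $\Theta_n$ be the potential~\eqref{eq:pot} of $r_n-\chi_0*\phi$ on $B_2(x_n)$. By Poincar\'e's inequality, $\|\Theta_n\|_{C^3}\lesssim\|\nabla\phi\|_{\Ld^2(B_3(x_n))}$. By~\eqref{eq:LP}, we have $\Div(A_0-\Theta_n)=0$ on $I_n$. If $d=2$, this means that $A_0-\Theta_n$ is constant on $I_n$. We then add this constant to $\Theta_n$, which preserves the bound on $\Theta_n$. Define on $B_2(x_n)$ the smooth divergence-free field
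\[v_n:=\Div\Big(\eta_0\Theta_n+\sum_{j=1}^K\eta_jA_j\Big).\]
On $I_n$ we have $g_n:=w-v_n=(A_0-\Theta_n)\nabla\eta_0$. This field is zero if $d=2$, and it satisfies the assumptions of Lemma~\ref{lem:rough} if $d\ge3$. Let $\zeta_n$ be given by Lemma~\ref{lem:smooth} for the family $(v_n)_n$. Then
\[\tilde w:=w-\sum_n(\zeta_n+\Ext_ng_n)\]
is admissible. The $n$-th term vanishes unless $x_n$ is at bounded distance from $Q_{(1-\tau/2)R}$, so $\tilde w$ is supported in $Q_R$ for large $R$.

Consider such an $n$, and let $x\in I_n$ and $c=\eta(x)$. For all $m\simeq n$ we have $B_2(x_m)\subset Q_6(x)$ and, by~\eqref{eq:LP},
\[v_m=c\,r_m+\Div\big((\eta_0-c)\Theta_m\big)+S_c.\]
The first term is rigid, the second is $O(F_0(x))$ in $C^2$, and the third does not depend on $m$. By~\eqref{eq:S},
\[N_n+\|g_n\|_{H^1(I_n)}\lesssim F(x)+\bar a,\qquad N_n'\lesssim F'(x)+R^{-1}\bar a.\]
Averaging the first bound over $x\in I_n$, and using that the balls $B_2(x_n)$ have bounded overlap, we find
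\begin{equation}\label{eq:wt}
\int|\nabla\tilde w-\nabla w|^2\lesssim\int_{Q_R}\bmu\,(F+\bar a)^2+\one_{d=2}\sum_{x_n\in Q_R}\mu_n^{5/3}\big(F'(x_n)+R^{-1}\bar a\big)^2.
\end{equation}

\step5 Conclusion.\\
We first show that the last sum is $o(R^2)$ when $d=2$. Let $\Delta:=1+\dist(|x_n|_\infty,\Gc)\lesssim R$. If $o_j(x_n)\ne0$, then $\Delta\le9\cdot2^j$, and $[x_n]_j\in Z_j(r)$ for some $r\in\Gc$, whence $a_j([x_n]_j)\le\tau^2(R/2^j)^{1/2}$. With~\eqref{eq:osc}, this gives $F'(x_n)\lesssim(R\Delta)^{-1/2}$. On the other hand, $\mu_n\le R^{5/4}\Delta$ by~\eqref{eq:2D}. For large $R$ we deduce
\[\mu_n^{2/3}\big(F'(x_n)+R^{-1}\bar a\big)^2\lesssim R^{5/6}\Delta^{2/3}(R\Delta)^{-1}\le R^{-1/6},\]
and the sum is $\lesssim R^{-1/6}\sum_{x_n\in Q_R}\mu_n=o(R^2)$.

In every dimension, \eqref{eq:F}, \eqref{eq:w}, \eqref{eq:wt}, and the ergodic theorem now yield
\[\limsup_{R\uparrow\infty}\ee_R(0)\lesssim\tau^2+\limsup_{R\uparrow\infty}R^{-d}\int_{Q_R\setminus Q_{(1-2\tau)R}}|\nabla\phi|^2\lesssim\tau\]
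along the sequence of Step~1. It remains to let $\tau\downarrow0$.
\end{proof}

\section{Proof of the homogenization result}
We prove Theorem~\ref{th:main} by Tartar's method of oscillating test functions~\cite{Tartar}. The ergodic theorem is applied only to countably many stationary fields, none of which depends on $U$ or $f$, and we fix a realization for which it holds. Testing~\eqref{eq:Stokes} with $u_\e$ gives $\|u_\e\|_{H^1(U)}\lesssim\|f\|_{\Ld^2(U)}$. Let $u$ be a weak limit along a subsequence. We split the proof into five steps.

\step1 Compensated compactness.\\
We claim that, for all $g\in C^\infty_c(U)$ and $E\in\Ec$,
\begin{equation}\label{eq:divcurl}
\int_Ug\,J_E(\tfrac\cdot\e):\D(u_\e)\to\int_Ug\,\Bb E:\D(u).
\end{equation}
Since $J_E\in(\Pot\cap\Kc)^\perp=\overline{\Pot^\perp+\Kc^\perp}$, there are $\Sigma_l\in\Pot^\perp$ and $T_l\in\Kc^\perp$ such that $\Sigma_l+T_l\to J_E$ in $\Ld^2(\Omega)$. The space $\Kc$ is defined by pointwise constraints, which $\nabla u_\e$ satisfies on the support of $g$ for small $\e$. Hence $g\,T_l(\frac\cdot\e):\nabla u_\e=0$. As $\Sigma_l$ is divergence-free, the div-curl lemma gives
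\[\int_Ug\,(\Sigma_l+T_l)(\tfrac\cdot\e):\nabla u_\e\to\int_Ug\,\E[\Sigma_l]:\nabla u.\]
For $E'\in\Ms$ and $W$ skew-symmetric, we have $E'+W+\nabla\psi_{E'}\in\Kc$, so that
\[\E[\Sigma_l]:(E'+W)=\E\big[(\Sigma_l+T_l):(E'+W+\nabla\psi_{E'})\big]\xrightarrow{l\uparrow\infty}E':\Bb E.\]
As $\nabla u$ is trace-free and $\nabla u_\e$ is bounded in $\Ld^2(U)$, the claim follows by letting $l\uparrow\infty$.

\step2 Oscillating test functions.\\
Let $\bar v\in C^\infty_c(U)^d$, not necessarily divergence-free, and set $c_n:=\frac1d\fint_{\e I_n}\Div\bar v$. For small $\e$ we construct $v_\e\in H^1_0(U)^d$ with the following properties:
\begin{enumerate}[(a)]
\item $\Div v_\e=\Div\bar v$ outside the particles;
\item $v_\e-c_n(x-\e x_n)$ is a rigid motion on each $\e I_n$;
\item $v_\e\to\bar v$ and $\D(v_\e)-\frac1d(\Div\bar v)\Id-\sum_{E\in\Ec}J_E(\frac\cdot\e)\nabla_E\bar v\to0$ in $\Ld^2(U)$.
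\end{enumerate}
We work with $V:=\e^{-1}\bar v(\e\cdot)$, and we call a field $G$ \emph{negligible} if $\e^d\int|G|^2\to0$. All modifications of $V$ take place at bounded distance from its support.

Let $E_n:=\sum_E\nabla_EV(x_n)E$, and let $W_n$ be the skew-symmetric part of $\nabla V(x_n)$. The field
\[g_n:=V-V(x_n)-(W_n+E_n+c_n\Id)(x-x_n)\]
is $O(\e)$ in $C^l(I_n)$ for every $l$, and has zero flux through $\partial I_n$. Solve the Stokes problem in the ball $I_n$ with boundary values $g_n$, and extend a potential of the solution smoothly. This gives a divergence-free field $h_n$, of size $O(\e)$ in $C^2(B_2(x_n))$, with $h_n=g_n$ on $\partial I_n$. Let $\zeta_n$ be given by Lemma~\ref{lem:smooth} for $v_n:=E_n(x-x_n)+h_n$, and set
\[V^\circ:=V-\sum_n\zeta_n-\sum_n(g_n-h_n)\one_{I_n}.\]
This field satisfies the rescaled versions of (a) and (b). By linearity and~\eqref{eq:smooth},
\[\Big\|\nabla\Big(\zeta_n-\sum_E\nabla_EV(x_n)\zeta_n^E\Big)\Big\|_{\Ld^2}^2\lesssim\e^2\big(\mu_n+\one_{d=2}\,\mu_n^{5/3}\big).\]
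Summing over the relevant $n$, we have $\sum_n\mu_n\lesssim\e^{-d}$. For $d=2$ this gives
\[\e^4\sum_n\mu_n^{5/3}\le\e^4\Big(\sum_n\mu_n\Big)^{5/3}\lesssim\e^{2/3}.\]
Recalling~\eqref{eq:psi0}, we deduce that $\nabla V^\circ-\nabla V-\sum_E\nabla\psi_E^\circ\,\nabla_EV$ is negligible.

Now fix $\gamma>0$ and $E\in\Ec$, and apply Proposition~\ref{prop:loc} to $\phi_E:=\psi_E-\psi_E^\circ$. It provides an integer $R$ with $\E[\ee_R]\le\gamma$. Let $w_y$ be the minimizer in the definition of $\ee_R(y)$. Averaging over $y_0\in Q_R$, we find a lattice $Y=y_0+2R\Z^d$, depending on $\e$, such that
\[\e^d\sum_{y\in Y\cap\e^{-1}U}|Q_R|\,\ee_R(y)\le\e^d\int_{\e^{-1}U}\ee_R\le|U|\gamma+o(1).\]
The field $V_E:=\sum_{y\in Y}\nabla_EV(y)\,w_y$ is admissible. As $\nabla_EV$ varies by $O(\e R)$ on each cube, it satisfies
\[\limsup_{\e\downarrow0}\e^d\int|\nabla V_E-\nabla\phi_E\,\nabla_EV|^2\lesssim\gamma.\]
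Set $v_\e:=\e\,(V^\circ+\sum_EV_E)(\frac\cdot\e)$. It satisfies (a) and (b). Poincar\'e's inequality on the balls $B_2(x_n)$ and on the cubes $Q_R(y)$ gives $v_\e\to\bar v$ in $\Ld^2(U)$. The second part of (c) holds up to an error $O(\gamma^{1/2})$. A diagonal argument in $\gamma$ completes the construction.

\step3 Proof of (i).\\
We have $\operatorname{tr}\D(u_\e)=0$ and $\one_{U\setminus\Ic_\e(U)}\cvf1-\lambda$ weakly-* in $\Ld^\infty(U)$. Extend $\Bb$ by zero on multiples of $\Id$. Property~(c) and~\eqref{eq:divcurl} then give, for all $\bar v\in C^\infty_c(U)^d$,
\begin{equation}\label{eq:limit}
2\int_U\D(v_\e):\D(u_\e)-\int_{U\setminus\Ic_\e(U)}f\cdot v_\e~\to~2\int_U\D(\bar v):\Bb\D(u)-(1-\lambda)\int_Uf\cdot\bar v.
\end{equation}
If $\Div\bar v=0$, then $v_\e\in\mathcal A_\e$ and the left-hand side vanishes. Hence $u$ is the unique solution $\bar u$ of~\eqref{eq:hom}, and the whole family converges.

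\step4 Proof of (ii).\\
By~\eqref{eq:Stokes} and~\eqref{eq:hom}, the energies converge: $\int_U|\!\D(u_\e)|^2\to\int_U\D(\bar u):\Bb\D(\bar u)$. Expanding the square, and using~\eqref{eq:divcurl} and the ergodic theorem, we get for all divergence-free $\bar v\in C^\infty_c(U)^d$,
\[\int_U\Big|\!\D(u_\e)-\sum_EJ_E(\tfrac\cdot\e)\nabla_E\bar v\Big|^2\to\int_U\D(\bar u-\bar v):\Bb\D(\bar u-\bar v).\]
The first claim follows from Korn's inequality in $H^1_0(U)$ and the sublinearity of $\psi_E$. Next, let $\bar u\in W^{2,s}(U)^d$ with $s>d$, and set $h:=\bar u-\bar v$. Then $\nabla h$ is continuous on $\overline U$, and $\e\psi_E(\frac\cdot\e)\nabla^2h\to0$ in $\Ld^2(U)$ because $\frac{2s}{s-2}<\frac{2d}{d-2}$. The ergodic theorem gives
\[\limsup_{\e\downarrow0}\Big\|h+\e\sum_E\psi_E(\tfrac\cdot\e)\nabla_Eh\Big\|_{H^1(U)}\lesssim\|h\|_{H^1(U)},\]
and we let $\bar v\to\bar u$ in $H^1_0(U)^d$.

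\step5 Proof of (iii).\\
In the absence of contacts, $(u_\e,P_\e)$ is of class $H^2\times H^1$ up to the particle boundaries, on the fluid side. Let $\nu$ be the outward normal to the particles. As $u_\e$ is divergence-free and has a rigid trace, we have $\nu\cdot\D(u_\e)\nu=0$ on $\e\partial I_n$. By~(b) and the balance of forces and torques,
\[-\int_{\e\partial I_n}v_\e\cdot\sigma_\e\nu=c_n\,\e\int_{\e\partial I_n}P_\e=\Big(\fint_{\e\partial I_n}P_\e\Big)\int_{\e I_n}\Div\bar v.\]
Testing the Stokes equation in the fluid with $v_\e$ and using~(a), we see that the left-hand side of~\eqref{eq:limit} equals $\int_UP_\e\Div\bar v$, where $P_\e$ is the extended pressure. The right-hand side equals $\int_U\bar P\Div\bar v$ by~\eqref{eq:hom}.\qed

\section{Construction of counterexamples}
This section contains the proof of Theorem~\ref{th:counter}. We start with the classical lubrication lower bound.

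\begin{lem}\label{lem:lub}
Let $d\le5$ and $m\sim n$. Let $u\in H^1(B_4(x_n))^d$ be divergence-free, and rigid on $I_n$ and on $I_m$. Then
\[\mu(\rho_{nm})\,|(u(x_m)-u(x_n))\cdot\nu_{nm}|^2\lesssim\int_{B_4(x_n)}|\nabla u|^2.\]
\end{lem}

\begin{proof}
Subtracting a rigid motion, we may assume $u=0$ on $I_n$. For $s<\frac12$, consider the part of the gap at distance less than $s$ from the line of centers. Its lateral boundary $\Sigma_s$ has height $h\approx\rho_{nm}+s^2$. The flux of $u$ through its boundary cap on $\partial I_m$ is a constant multiple of $s^{d-1}u(x_m)\cdot\nu_{nm}$. Incompressibility and Poincar\'e's inequality across the gap give
\[s^{2d-2}|u(x_m)\cdot\nu_{nm}|^2\lesssim\Big(\int_{\Sigma_s}|u|\Big)^2\lesssim s^{d-2}h^3\int_{\Sigma_s}|\nabla u|^2.\]
We conclude by integrating in $s$, since $\int_0^{1/2}s^d(\rho+s^2)^{-3}ds\approx\mu(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
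We split the proof into six steps.

\step1 Layered suspensions.\\
For each $k\ge1$ we shall choose a pattern of centers $\mathcal P_k\subset\R^{d-1}\times\{0\}$. It contains $0$, it is periodic under $\ell_k\Z^{d-1}$ with $\ell_k\ge2$, and each of its spheres is at distance $\varrho_k\in(0,\delta)$ from the nearest one. We also choose scales $s_k\le L_k\le L_k'$ such that
\begin{equation}\label{eq:scales}
s_k\ge4^k\ell_k,\qquad s_k=o(L_k),\qquad s_{k+1}\ge4^{k+1}L_k'.
\end{equation}
Let $\xi_k$ be independent and uniformly distributed in the tori $\R^d/(\ell_k\Z^{d-1}\times s_k\Z)$. The \emph{layers} of level $k$ are the sets $\xi_k+is_ke_d+\mathcal P_k$ with $i\in\Z$. The \emph{slab} of such a layer is the open $\ell_k$-neighborhood of its hyperplane. We discard each layer whose slab meets the slab of a layer of higher level. The remaining layers have disjoint slabs, and they form our suspension.

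This suspension is stationary and has no contacts. By Fourier series, the translation flow on the product of the tori is ergodic if each of the sequences $(1/\ell_k)_k$ and $(1/s_k)_k$ is rationally independent. We ensure this by avoiding countably many values of $\varrho_k$ and $s_k$. By~\eqref{eq:scales} and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:BC}
\text{for large $k$, no slab of level $>k$ meets }Q_{3L_k'}.
\end{equation}
In particular, no layer of level $k$ that meets $Q_{2L_k}$ is discarded.

Set $\e_k:=1/L_k$ and let $u_*$ be a weak limit point of $u_{\e_k}$. If $u_*=0$ for all limit points, then $u_{\e_k}\to0$ strongly in $H^1_0(U)^d$ by~\eqref{eq:Stokes}. We drop the index $k$ and write $u:=Lu_\e(\cdot/L)$. For $X$ in the lattice $\Lambda:=\xi+\ell\Z^{d-1}\times s\Z$, set
\[C_X:=X+(-4\ell,4\ell)^{d-1}\times(-s,s),\qquad\mathsf D_X:=\int_{C_X}|\nabla u|^2.\]
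Let $\langle\cdot\rangle$ denote the average over those $X\in\Lambda$ for which $X/L$ lies in a fixed ball with closure in $U$. The energy estimate gives $\langle\mathsf D_X\rangle\lesssim\ell^{d-1}s$. As $s=o(L)$, the step function with values $L^{-1}\fint_{C_X}u$ on the cells of $\Lambda/L$ converges to $u_*$ in $\Ld^2_\loc(U)$.

\step2 Proof of (i).\\
Take $\ell_k=2+\varrho_k$ and $\mathcal P_k=\ell_k\Z^{d-1}\times\{0\}$. Choose $s_k\approx2^{-k}\mu(\varrho_k)$ and $L_k=L_k'=2^ks_k$, with $\varrho_k$ so small that~\eqref{eq:scales} holds and $\Phi(\mu(\varrho_k))\le4^{-k}\mu(\varrho_k)$. Then
\[\E\Big[\sum_n\one_{I_n}\Phi(\mu_n)\Big]\lesssim\sum_k\Phi(\mu(\varrho_k))/s_k<\infty.\]
Since $u(X)=\fint_{B_1(X)}u$, Poincar\'e's inequality along $C_X$ and Lemma~\ref{lem:lub} give, for $i<d$,
\[\Big\langle\Big|u(X)-\fint_{C_X}u\Big|^2\Big\rangle\lesssim s^2=o(L^2),\qquad
\big\langle|u_i(X+\ell e_i)-u_i(X)|^2\big\rangle\lesssim\frac s{\mu(\varrho)}\to0.\]
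The step function with values $u(X)/L$ thus converges to $u_*$, and its difference quotients show that $\nabla_iu_{*,i}=0$ for each $i<d$. By incompressibility this also holds for $i=d$. As $u_*\in H^1_0(U)^d$, we get $u_*=0$.

\step3 The pattern for (ii).\\
Let $d=3$ and $\alpha:=\pi/20$. Given a large integer $N$ and a gap $\varrho$, set $b:=N(2+\varrho)$ and
\[t_i:=(\cos\alpha,(-1)^i\sin\alpha,0),\qquad t_j':=((-1)^j\sin\alpha,\cos\alpha,0).\]
Define \emph{joints} $X_{ij}$ by $X_{00}=0$, $X_{i+1,j}=X_{ij}+bt_i$, and $X_{i,j+1}=X_{ij}+bt_j'$. The segments between consecutive joints are called \emph{bars}. They tile the plane by rhombi with angles between $72^\circ$ and $108^\circ$, and the tiling has period $\ell:=2b\cos\alpha$ in both coordinate directions. On each bar we place $N+1$ equally spaced centers, including the two joints. Consecutive spheres on a bar have gap $\varrho$. As $4\sin36^\circ>\frac73$, all other gaps exceed $\frac13$. At level $k$ we take
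\begin{equation}\label{eq:param}
\varrho\approx\ell^{-2}(\log\ell)^{-6},\qquad s\approx\ell\log\ell,\qquad L=\ell(\log\ell)^2,
\end{equation}
with $N=N_k$ large enough for~\eqref{eq:scales}. The scale $L_k'$ is fixed in Step~6, before $N_{k+1}$ is chosen. Spheres of level $k$ have density $O(1/(\ell_ks_k))$, so that
\[\E\Big[\sum_n\one_{I_n}\,\rho_n^{-1}|\!\log\rho_n|^{-6}\Big]\lesssim\sum_k\frac{\ell_k}{s_k}<\infty.\]

\step4 The effective viscosity is finite.\\
We show that a layer can follow any linear flow $Ex$ with $E\in\Ms$, $|E|\le1$, by folding at its joints. As $t_0^\perp+t_1^\perp=\R^3$, there is a $2$-periodic sequence $\omega_i\in t_i^\perp$ with $\omega_0+\omega_1=\ell Ee_1$ and $|\omega_i|\lesssim\ell$. Likewise, there is a $2$-periodic sequence $\omega_j'\in(t_j')^\perp$ with $\omega_0'+\omega_1'=\ell Ee_2$ and $|\omega_j'|\lesssim\ell$. Assign velocities to the joints by
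\[U_{00}=0,\qquad U_{i+1,j}=U_{ij}+\omega_i,\qquad U_{i,j+1}=U_{ij}+\omega_j'.\]
Then $U_{ij}-EX_{ij}$ is periodic and of size $O(\ell)$, and no bar is stretched. Each bar $\mathsf b$ thus carries a rigid motion $r_{\mathsf b}$ that matches the velocities of its two ends, with $|\nabla r_{\mathsf b}|\lesssim1$, and we may choose the fields $r_{\mathsf b}-Ex$ periodically.

Around a joint $X$ with velocity $U_X$, set
\[V:=U_X+\sum_{\mathsf b\ni X}\Div(\gamma_{\mathsf b}\Psi_{\mathsf b}).\]
Here $\Psi_{\mathsf b}$ is the quadratic potential~\eqref{eq:pot} of $r_{\mathsf b}-U_X$ centered at $X$. The function $\gamma_{\mathsf b}$ is the product of an angular cut-off, equal to $1$ within $10^\circ$ of $\mathsf b$ and to $0$ beyond $20^\circ$, and of a radial cut-off, equal to $0$ on $B_1(X)$ and to $1$ outside $B_2(X)$. Let $\mathcal T$ be the union of the balls $B_{\ell/8}(X)$ and of the tubes of radius $\ell/200$ around the bars. We use the above formula in the balls, and set $V:=r_{\mathsf b}$ in the rest of the tubes. Then $V$ is smooth and divergence-free on $\mathcal T$, with $|\nabla V|+|\nabla^2V|\lesssim1$, and $V-Ex$ is periodic and of size $O(\ell)$.

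The set $\mathcal T/\ell$ is a fixed periodic Lipschitz domain with connected complement in the unit slab. By Bogovskii's theorem in the period cell and scaling, $V-Ex$ extends to a periodic divergence-free field that vanishes outside the slab and has Dirichlet energy $O(\ell^3)$ per period. Moreover, $V$ is rigid on $B_2(x_n)$ for all but $O(1)$ spheres per period. Lemma~\ref{lem:smooth} with $v_n=V$ makes it rigid on all spheres at the additional cost $O(\varrho^{-1})\le O(\ell^3)$ per period.

Let $\psi^k$ be the sum of the resulting fields over the remaining layers of level $k$. It is stationary and square-integrable, so $\nabla\psi^k\in\Pot$, and $\E[|\nabla\psi^k|^2]\lesssim\ell_k/s_k$. As the slabs are disjoint, $\sum_k\psi^k$ is a competitor in~\eqref{eq:B}. Hence $\Id\le\Bb\le C\Id$ for a universal constant $C$. The same bound holds for the suspension built from the first $k$ levels only.

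\step5 Proof that $u_{\e_k}\to0$.\\
Let $X\in\Lambda$. Consider a bar in the period cell at $X$, with direction $t$. By Lemma~\ref{lem:lub} and the Cauchy--Schwarz inequality, any two centers on this bar satisfy
\begin{equation}\label{eq:bar}
|(u(x_n)-u(x_m))\cdot t|^2\lesssim\varrho\ell\,\mathsf D_X.
\end{equation}
Write $u':=(u_1,u_2)$. For a rhombus, consider the alternating sum of $u$ over its four joints. Its component along either side is the difference of the elongations of two parallel bars, and the two sides span the plane. Adding up the four rhombi of the cell, we obtain
\[|u'(X+\ell e_1+\ell e_2)-u'(X+\ell e_1)-u'(X+\ell e_2)+u'(X)|^2\lesssim\varrho\ell\,\mathsf D_X.\]
By~\eqref{eq:param}, the mixed second difference quotient of the step function with values $u'(X)/L$ therefore has mean square
\begin{equation}\label{eq:mixed}
\lesssim L^2\ell^{-4}\cdot\varrho\ell\cdot\ell^2s\approx(\log\ell)^{-1}\to0.
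\end{equation}

It remains to compare $u'(X)$ with $\fint_{C_X}u'$. Let $\mathsf b$ be a bar that ends at $X$, and let $Q:=Q_{4\ell}(X)$. For $x_n\in\mathsf b$, the usual potential estimate gives
\[\Big|u(x_n)-\fint_Qu\Big|\lesssim\int_Q\frac{|\nabla u(y)|}{(1+|y-x_n|)^2}\,dy.\]
The average of this kernel over the centers on $\mathsf b$ is $\lesssim\ell^{-1}(1+\dist(y,\mathsf b))^{-1}$, whose squared $\Ld^2(Q)$ norm is $\lesssim\ell^{-1}\log\ell$. Poincar\'e's inequality along $C_X$ gives $|\fint_Qu-\fint_{C_X}u|^2\lesssim s\ell^{-2}\mathsf D_X$. We combine these bounds with~\eqref{eq:bar}, for two non-parallel bars ending at $X$, and find
\[\Big\langle\Big|u'(X)-\fint_{C_X}u'\Big|^2\Big\rangle\lesssim\big(\varrho\ell+\ell^{-1}\log\ell+s\ell^{-2}\big)\,\ell^2s\lesssim(\ell\log\ell)^2=o(L^2).\]
The step function with values $u'(X)/L$ thus converges to $u_*'$, and~\eqref{eq:mixed} yields $\nabla_1\nabla_2u_*'=0$ in the cube $U$. Then $\nabla_2u_*'$ does not depend on $x_1$. As $u_*$ vanishes on $\partial U$, neither does $u_*'$, and so $u_*'=0$. Incompressibility finally gives $u_*=0$.

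\step6 Absence of a limit.\\
Let $u_\e^k$ be the solution of~\eqref{eq:Stokes} for the suspension built from the first $k$ levels. That suspension is uniformly separated, so $u_\e^k\cvf\bar u^k$ almost surely by Theorem~\ref{th:main}. Its volume fraction is at most $\frac23$, and its effective viscosity is bounded uniformly in $k$ by Step~4. Since $f$ is not a gradient, \eqref{eq:hom} implies $\int_Uf\cdot\bar u^k\gtrsim1$. Hence $\|\bar u^k\|_{\Ld^2(U)}\ge2c$ for some $c>0$ independent of $k$. Choose $L_k'\ge L_k$ so large that
\[\mathbb P\big[\|u^k_{1/L_k'}\|_{\Ld^2(U)}<c\big]\le2^{-k}.\]
By~\eqref{eq:BC} we have $u_{1/L_k'}=u^k_{1/L_k'}$ for large $k$, almost surely. The Borel--Cantelli lemma then gives $\limsup_{\e\downarrow0}\|u_\e\|_{\Ld^2(U)}\ge c$. Together with Step~5, this proves~(ii).
\end{proof}

\end{document}
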